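\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dto}{\stackrel{d}{\to}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of the Kotani--Nakano theorem on level statistics for random decaying potentials}
\author{Claude}
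\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kotani and Nakano showed that the rescaled eigenvalues of a one-dimensional Schr\"odinger operator with a Markovian potential of size $t^{-1/2}$ converge to the scaling limit of the circular $\beta$-ensemble. We give a short proof under the same hypotheses. One averaging formula for the Pr\"ufer phases is applied to two test functions: a linear function, and the solution of a backward Kolmogorov equation. No tightness in path space and no martingale problem is needed. As a supplement we derive their two theorems for faster decay, the clock limit and the Gaussian fluctuation of the spacings.
\end{abstract}

\section{Introduction}

\subsection{Background}

This paper concerns the operator
\[
H=-\frac{d^2}{dt^2}+a(t)F(X_t)\qquad\text{on }L^2(\R).
\]
Here $(X_t)$ is Brownian motion on a closed connected Riemannian manifold $M$, with generator $\cL=\frac12\Delta$ and any initial law. We write $\av{f}$ for the average of $f$ against the normalized volume. The function $F\in C^\infty(M;\R)$ is non-constant and has $\av{F}=0$. The envelope $a$ is smooth, even, non-increasing on $[0,\infty)$, and comparable to $t^{-\alpha}$ for $t\ge1$. By a theorem of Kotani and Ushiroya \cite{KU}, the positive spectrum is pure point if $\alpha<\frac12$ and absolutely continuous if $\alpha>\frac12$. If $\alpha=\frac12$, it changes from pure point to singular continuous at a critical energy.

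Let $E_1(L)<E_2(L)<\cdots$ be the Dirichlet eigenvalues of $H$ on $[0,L]$. The level statistics at a fixed energy $E_0>0$ are described by the limit, as $L\to\infty$, of
\[
\xi_L:=\sum_{n:\,E_n(L)>0}\delta_{L(\sqrt{E_n(L)}-\sqrt{E_0})}.
\]
Without decay the statistics are Poisson, as shown by Molchanov \cite{Mo} and, for the Anderson model, by Minami \cite{Mi}. For CMV matrices with decaying coefficients, Killip and Stoiciu \cite{KS} found a transition from clock to Poisson statistics through the circular $\beta$-ensembles. Kritchevski, Valk\'o and Vir\'ag \cite{KVV} obtained the Sine$_\beta$ process of \cite{VV} from a discrete Schr\"odinger operator with critical decay. For the operator $H$, Kotani and Nakano treated $\alpha\ge\frac12$ in \cite{KN} and $\alpha<\frac12$ in \cite{KN2}.

The main theorem of \cite{KN}, whose proof occupies Sections 5--9 there, concerns $\alpha=\frac12$. Our purpose is to prove it more simply. We state it in Subsection 1.2, and the two theorems of \cite{KN} for $\alpha>\frac12$ in Subsection 1.3. The constants involved are
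\[
\kappa:=\sqrt{E_0},\qquad
C(E_0):=\av{|\nabla(\cL+2i\kappa)^{-1}F|^2},\qquad
D:=\sqrt{\frac{C(E_0)}{2E_0}}.
\]

\subsection{Critical case}

The hypothesis in this case is

\medskip
{\bf (C)}\quad $a(t)=t^{-1/2}(1+o(1))$ as $t\to\infty$.
\medskip

\noindent
Let $Z$ be a complex Brownian motion, with independent standard real and imaginary parts.

\begin{theorem}[Kotani--Nakano]\label{main}
Assume {\rm(C)}.

{\rm(1)} For each $c\in\R$ the equation
\begin{equation}\label{SDE}
d\Psi_t(c)=2c\,dt+\frac{D}{\sqrt t}\re\bigl[(e^{i\Psi_t(c)}-1)\,dZ_t\bigr]
\end{equation}
has a pathwise unique solution with $\Psi_0(c)=0$. There is a version which is continuous in $(t,c)$ and strictly increasing in $c$ for all $t>0$, and $\Psi_1(\R)=\R$.

{\rm(2)} For every non-negative $f\in C_c(\R)$,
\begin{equation}\label{Laplace}
\lim_{L\to\infty}\E\bigl[e^{-\xi_L(f)}\bigr]
=\E\int_0^{2\pi}\frac{d\theta}{2\pi}
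\exp\Bigl(-\sum_{n\in\Z}f\bigl(\Psi_1^{-1}(2\pi n+\theta)\bigr)\Bigr).
\end{equation}
\end{theorem}

\begin{definition}
The circular $\beta$-ensemble is the law on $(-\pi,\pi]^n$ with density proportional to $\prod_{j<l}|e^{i\theta_j}-e^{i\theta_l}|^\beta$. We denote by $\zeta_\beta=\sum_j\delta_{\lambda_j}$ the limit in law of $\sum_{j=1}^n\delta_{n\theta_j}$, which exists by \cite{KS}.
\end{definition}

\begin{corollary}\label{circular}
Assume {\rm(C)} and put $\beta=8E_0/C(E_0)$. Then $\xi_L\dto\sum_j\delta_{\lambda_j/2}$.
\end{corollary}

\begin{remark}
Nakano \cite{N} identified the limit with a rescaled Sine$_\beta$ process by solving the eigenvalue equation from the other endpoint; see also \cite{VV2}. His argument uses \cite{KN} to remove the $o(1)$ in (C). The discrete analogue in \cite{KVV} relies on the endpoint analysis of \cite{VV}. For discrete Dirac operators, Moreno Flores and Taarabt \cite{MT} use monotonicity to simplify the passage from phases to eigenvalues, and refer to \cite{KVV} for details of the decaying model.
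\end{remark}

\subsection{AC-case}

For faster decay, $L$ tends to infinity along a sequence.

\medskip
{\bf (A)}\quad $\alpha>\frac12$, $L_j\to\infty$, and $\kappa L_j=m_j\pi+b+o(1)$ with $m_j\in\Z$, $b\in[0,\pi)$.

\smallskip
{\bf (B)}\quad (A) holds, $\alpha<1$, and $a(t)=t^{-\alpha}(1+o(1))$.

\begin{theorem}[Kotani--Nakano]\label{clock}
Assume {\rm(A)}. There is a random variable $\omega_b\in[0,\pi)$ such that $\xi_{L_j}\dto\sum_{n\in\Z}\delta_{n\pi-\omega_b}$.
\end{theorem}

\begin{theorem}[Kotani--Nakano]\label{second}
Assume {\rm(B)}. As $j\to\infty$, the variables
\[
\chi_j(n):=L_j^{\alpha-\frac12}\Bigl\{L_j\Bigl(\sqrt{E_{m_j+n+1}(L_j)}-\sqrt{E_{m_j+n}(L_j)}\Bigr)-\pi\Bigr\},\qquad n\in\Z,
\]
converge jointly in law to the centered Gaussian sequence with covariance
\begin{equation}\label{cov}
\frac{C(E_0)}{8E_0}\re\int_0^1\tau^{-2\alpha}e^{2\pi i(n-n')\tau}\,2(1-\cos2\pi\tau)\,d\tau .
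\end{equation}
\end{theorem}

\subsection{Method of proof}

The process $\xi_L$ is determined by the Pr\"ufer phase at $E_0$, taken modulo $2\pi$, and by the phases at nearby energies relative to it. In \cite{KN} these two objects are studied separately as processes in time. Each is shown to be tight and its limit is identified. Further arguments give the equidistribution of the first, the independence of the two, and tightness of the second as a measure-valued process.

We compute instead their joint characteristic function at the single time $L$. An averaging formula, obtained by two integrations by parts, compares all the phases on $[\eps L,L]$ with a diffusion whose coefficients are smooth. This diffusion contains a Brownian motion which shifts all phases equally and has variance proportional to $\log(1/\eps)$. That gives equidistribution and independence together. The same formula, applied to a linear function, shows that the relative phases at time $\eps L$ are of order $\eps$.

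The ingredients have precedents, and our contribution is their combination. The resolvent identity of Lemma \ref{parts} is the basic tool of \cite{KU,KN}. Diffusion approximation of random differential equations, and the comparison with a backward equation, go back to Khasminskii \cite{Kh} and Papanicolaou and Kohler \cite{PK}. Killip and Stoiciu \cite{KS} control the relative phase by its sign and its mean, and treat \eqref{SDE} by starting it at a positive time; the mean is also computed in \cite{KN2}. The common Brownian shift appears in \cite{KVV}, where it is used for intensities and gap probabilities. The use of a moment of order $p>1$ for continuity in $c$ is from \cite{KN}.

Section 2 contains the preliminaries and Section 3 the averaging formula. Sections 4 and 5 prove the two parts of Theorem \ref{main}. The proof quotes only Sturm's oscillation theorem and textbook facts, including the one on the backward equation stated in Section 5. Section 6 treats the AC-case and depends only on Section 2. The letter $K$ and the symbol $O(\cdot)$ refer to non-random constants independent of $L$ and of the time variables, and $\|\cdot\|_p$ is the norm of $L^p(\mathbf P)$.

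\section{Preliminaries}

Put $q_t=a(t)F(X_t)$. For $c>-\kappa L$, solve $-x''+qx=(\kappa+c/L)^2x$ with $x_0=0$, $x'_0=1$, and let
\[
\vp_t(c):=2\arg(x_t'+i\kappa x_t),\qquad
\Theta_t(c):=\vp_t(c)-\vp_t(0),
\]
where the argument is continuous in $t$ and $\vp_0(c)=0$. These quantities depend on $L$ unless $c=0$. Differentiation gives
\begin{equation}\label{ODE}
\dot\vp_t=2\kappa+p_t(1-\cos\vp_t),\qquad
p_t:=\frac{2c}{L}+\frac{c^2}{\kappa L^2}-\frac{q_t}{\kappa},
\end{equation}
and hence
\begin{equation}\label{der}
\partial_c\vp_t=\frac2L\Bigl(1+\frac{c}{\kappa L}\Bigr)\int_0^t(1-\cos\vp_s)\,e^{R_{s,t}}\,ds,
\qquad R_{s,t}:=\int_s^tp_r\sin\vp_r\,dr .
\end{equation}
Thus $\vp_t(c)$ is strictly increasing in $c$ for every $t>0$, and $\Theta_t(c)$ has the sign of $c$. This is why we use the same $\kappa$ in the definition of $\vp$ for all $c$. By Sturm's oscillation theorem,
\begin{equation}\label{Sturm}
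(\kappa+c/L)^2=E_n(L)\iff\vp_L(c)=2\pi n .
\end{equation}

\begin{lemma}\label{points}
Let $\Psi$ be a random increasing homeomorphism of $\R$ and $\phi$ a real random variable. Suppose that, along a sequence $L\to\infty$,
\[
\bigl(e^{i\vp_L(0)},\Theta_L(c_1),\dots,\Theta_L(c_m)\bigr)\dto
\bigl(e^{i\phi},\Psi(c_1),\dots,\Psi(c_m)\bigr)
\]
for all $m$ and $c_1,\dots,c_m$. Then $\xi_L\dto\xi:=\sum_{n\in\Z}\delta_{\Psi^{-1}(2\pi n-\phi)}$ along that sequence.
\end{lemma}

\begin{proof}
By \eqref{Sturm}, for $-\kappa L<c<c'$,
\[
\xi_L((c,c'])=\Bigl\lfloor\frac{\vp_L(0)+\Theta_L(c')}{2\pi}\Bigr\rfloor-\Bigl\lfloor\frac{\vp_L(0)+\Theta_L(c)}{2\pi}\Bigr\rfloor .
\]
This is a function of $(e^{i\vp_L(0)},\Theta_L(c),\Theta_L(c'))$. At $(e^{i\phi},\Psi(c),\Psi(c'))$ the function equals $\xi((c,c'])$, and it is continuous there unless $c$ or $c'$ is an atom of $\xi$. At most countably many points are atoms of $\xi$ with positive probability. So the counts converge jointly in law for intervals whose endpoints avoid these points. Approximating $f\in C_c(\R)$ uniformly by step functions on a fixed interval gives $\xi_L(f)\dto\xi(f)$.
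\end{proof}

Write $e_k(t)=e^{2ik\kappa t}$. Inside time integrals, functions on $M$ are evaluated at $X_r$. For $g\in C^\infty(M;\mathbf C)$, the process $N^g_t=g(X_t)-g(X_0)-\int_0^t\cL g\,dr$ is a martingale, and $d\langle N^g,N^h\rangle=(\nabla g,\nabla h)\,dt$, with the metric extended bilinearly.

\begin{lemma}\label{parts}
Let $f\in C^\infty(M;\mathbf C)$ and $k\in\Z$. There is a smooth $g$ with $(\cL+2ik\kappa)g=f-\delta_{k0}\av f$. If $Y$ is an adapted $C^1$ process with $Y$ and $\dot Y$ bounded on $[s,t]$, then
\begin{equation}\label{IBP}
\int_s^t\bigl(e_kf-\delta_{k0}\av f\bigr)Y\,dr
=\bigl[e_kgY\bigr]_s^t-\int_s^te_kg\,\dot Y\,dr-\int_s^te_kY\,dN^g .
\end{equation}
The last term has mean zero, and the other two are $O\bigl(|Y_s|+\int_s^t|\dot Y|\,dr\bigr)$.
\end{lemma}

\begin{proof}
The operator $\cL$ is elliptic and self-adjoint, and its kernel consists of the constants. So $g$ exists. The identity is the product rule for $e_k(r)g(X_r)Y_r$.
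\end{proof}

Let $g_k$ be the function $g$ for $f=F$, with $g_0$ real, so that $g_{-k}=\overline{g_k}$. Then $D^2=\av{|\nabla g_1|^2}/(2\kappa^2)$. We also put
\[
\sigma^2:=\av{|\nabla g_0|^2}/\kappa^2,\qquad \gamma:=-\av{|g_1|^2}/\kappa .
\]
Since $F$ is non-constant, so is each $g_k$. Hence $D^2>0$ and $\sigma^2>0$. Multiplying $F=(\cL-2ik\kappa)\overline{g_k}$ by $g_k$ and averaging, we get
\begin{equation}\label{constants}
-\av{Fg_{\pm1}}=\kappa^2(D^2\mp2i\gamma),\qquad -\av{Fg_0}=\kappa^2\sigma^2/2 .
\end{equation}

\section{Averaging of the Pr\"ufer phases}

In Sections 3--5 we assume (C). Fix $c_0=0$ and $c_1,\dots,c_m\in\R$, and set
\[
y(t):=\bigl(\vp_t(c_j)-2\kappa t\bigr)_{j=0}^m .
\]
With $v_0=-1$ and $v_{\pm1}=\frac12$ we have $\cos\vp_t(c_j)-1=\sum_{|k|\le1}v_ke_k(t)e^{iky_j(t)}$. For $|k|\le1$ define operators on functions of $(\tau,y)\in[0,1]\times\R^{m+1}$ by
\[
V_k:=\frac{v_k}{\kappa}\sum_je^{iky_j}\partial_j,\qquad
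W_k:=\delta_{k0}\,\partial_\tau-2v_k\sum_jc_je^{iky_j}\partial_j,
\]
where $\partial_j=\partial/\partial y_j$. At time $r$, such functions are evaluated at $(r/L,y(r))$. If $w$ has bounded first derivatives, \eqref{ODE} gives
\begin{equation}\label{chain}
\frac{d}{dr}w=\sum_{|k|\le1}e_k\Bigl(aF\,V_kw+\frac1LW_kw\Bigr)+O(L^{-2}).
\end{equation}
In particular $dw/dr=O(a(r))$ for $r\le L$. Finally, let
\[
S:=\sum_j\partial_j,\qquad Q:=\sum_{j,l}\cos(y_j-y_l)\,\partial_j\partial_l,\qquad
\cA:=\frac{D^2}2Q+\frac{\sigma^2}2S^2+\gamma S .
\]
Directly from the definitions, $V_{\mp1}V_{\pm1}=(Q\pm iS)/(4\kappa^2)$ and $V_0^2=S^2/\kappa^2$. Thus \eqref{constants} yields
\begin{equation}\label{generator}
\cA=-\sum_{|k|\le1}\av{Fg_k}\,V_{-k}V_k .
\end{equation}

\begin{proposition}\label{average}
Let $I\subset[0,1]$ be a closed interval. Let $u$ be smooth on $I\times\R^{m+1}$, with bounded derivatives of orders $1$, $2$ and $3$. Then, for $1\le s\le t$ with $s/L,\,t/L\in I$,
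\[
\E\,u\Bigl(\frac tL,y(t)\Bigr)-\E\,u\Bigl(\frac sL,y(s)\Bigr)
=\E\int_s^t\Bigl(\frac1LW_0u+a^2\cA u\Bigr)dr+O(s^{-1/2}).
\]
\end{proposition}

\begin{proof}
Write $\simeq$ for equality up to $O(s^{-1/2})$. Since $a$ is non-increasing, $a(r)\le Kr^{-1/2}$ and $t\le L$, we have
\begin{equation}\label{errors}
a(s)+\frac1L+\int_s^t\Bigl(|a'|+a^3+\frac aL\Bigr)dr\simeq0 .
\end{equation}
Integrate \eqref{chain} with $w=u$ over $[s,t]$ and take expectations. The terms with $W_{\pm1}$ are $\simeq0$, by Lemma \ref{parts} with $f=1$ and $Y=L^{-1}W_{\pm1}u$, for which $\dot Y=O(a/L)$.

For the term with $V_k$, apply \eqref{IBP} with $f=F$ and $Y=aV_ku$. By \eqref{chain},
\[
\dot Y=a^2F\sum_{|l|\le1}e_l\,V_lV_ku+O\bigl(|a'|+a/L\bigr).
\]
Therefore, by \eqref{errors},
\[
\E\int_s^te_k\,aF\,V_ku\,dr\simeq-\sum_{|l|\le1}\E\int_s^te_{k+l}\,Fg_k\,a^2\,V_lV_ku\,dr .
\]
Apply Lemma \ref{parts} again, with frequency $k+l$, $f=Fg_k$ and $Y=a^2V_lV_ku$. Now $\dot Y=O(|a'|+a^3)$, so by \eqref{errors} we may replace $e_{k+l}Fg_k$ with $\delta_{k+l,0}\av{Fg_k}$. Summing over $k$ and using \eqref{generator} completes the proof.
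\end{proof}

The first test function is linear.

\begin{corollary}\label{mean}
For $c\in\R$ and $0<\eps\le1$, we have $\lim_{L\to\infty}\E|\Theta_{\eps L}(c)|=2|c|\eps$.
\end{corollary}

\begin{proof}
Take $c_1=c$ and $u=y_1-y_0$. Then $W_0u=2c$ and $\cA u=0$, so
\[
\E\,\Theta_{\eps L}(c)=\E\,\Theta_s(c)+2c(\eps-s/L)+O(s^{-1/2}).
\]
For fixed $s$, \eqref{der} gives $|\Theta_s(c)|\le K_s/L$ with a non-random $K_s$. Let $L\to\infty$ and then $s\to\infty$, and recall that $\Theta_{\eps L}(c)$ has the sign of $c$.
\end{proof}

\section{The SDE for $\Psi$}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(1)}]
On $[\eps,\infty)$, with $\eps>0$, equation \eqref{SDE} has bounded Lipschitz coefficients. Let $\Psi,\Psi'$ solve it there with parameters $c,c'$. Their difference $\Gamma=\Psi-\Psi'$ satisfies the linear equation
\[
d\Gamma=2(c-c')\,dt+\Gamma\,dJ,\qquad
dJ:=\frac D{\sqrt t}\re\Bigl[\frac{e^{i\Psi}-e^{i\Psi'}}{\Psi-\Psi'}\,dZ\Bigr],
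\]
where $0/0=0$. Consequently
\begin{equation}\label{linear}
\Gamma_t=\cE_{\eps,t}\,\Gamma_\eps+2(c-c')\int_\eps^t\cE_{s,t}\,ds,\qquad
\cE_{s,t}:=\exp\Bigl(\bigl[J-\tfrac12\langle J\rangle\bigr]_s^t\Bigr).
\end{equation}
Since $d\langle J\rangle\le D^2dt/t$, the variable $\cE_{s,t}$ has conditional mean $1$ given the past up to time $s$, and $\E\,\cE_{s,t}^p\le(t/s)^{p(p-1)D^2/2}$ for $p\ge1$.

\smallskip
\emph{Uniqueness.} If $c=c'$ and both solutions start from $0$ at time $0$, then \eqref{linear} and conditional Jensen give $\E[|\Gamma_t|\wedge1]\le\E[|\Gamma_\eps|\wedge1]$. The right side tends to $0$ with $\eps$.

\smallskip
\emph{Existence.} Let $\Psi^\eps(c)$ vanish on $[0,\eps]$ and solve \eqref{SDE} afterwards. As $\Psi^\eps(0)=0$, formula \eqref{linear} shows that $\E|\Psi_t^\eps(c)|=2|c|(t-\eps)_+$. It then also shows that $\E|\Psi_t^{\eps'}(c)-\Psi_t^\eps(c)|\le2|c|(t\wedge\eps)$ for $\eps'<\eps$. Using $|e^{ix}-e^{ix'}|^2\le2|x-x'|$, we find
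\[
\E\int_0^T\bigl|e^{i\Psi_t^{\eps'}(c)}-e^{i\Psi_t^{\eps}(c)}\bigr|^2\frac{dt}t
\le4|c|\int_0^T\frac{t\wedge\eps}t\,dt\to0\qquad(\eps\to0).
\]
So the stochastic integrands are Cauchy in $L^2(dt\,d\mathbf P)$. By Doob's inequality, $\Psi^\eps(c)$ converges in $L^2$, uniformly on $[0,T]$, to a solution $\Psi(c)$. It satisfies
\begin{equation}\label{first}
\E|\Psi_t(c)|=2|c|t .
\end{equation}

\emph{Dependence on $c$.} Take $p=1+D^{-2}$, so that $\|\cE_{s,t}\|_p\le(t/s)^{1/2}$. For $c>c'$, the process $\Psi^\eps(c)-\Psi^\eps(c')$ is a non-negative submartingale. By \eqref{linear}, its $L^p$ norm at time $T$ is at most $4T(c-c')$. Doob's inequality and Fatou's lemma give
\[
\E\sup_{t\le T}|\Psi_t(c)-\Psi_t(c')|^p\le K_T|c-c'|^p .
\]
Since $p>1$, Kolmogorov's criterion provides a jointly continuous version. It is non-decreasing in $c$. By \eqref{linear}, applied with rational $c>c'$ and rational $\eps$, it is strictly increasing for all $t>0$. Finally, \eqref{first} and the It\^o isometry give $\E|\Psi_1(c)-2c|^2\le4D^2|c|$. Together with monotonicity this shows that $\Psi_1(c)\to\pm\infty$ almost surely as $c\to\pm\infty$.
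\end{proof}

We record one more consequence of \eqref{linear} and \eqref{first}. If $\Psi'$ solves \eqref{SDE} on $[\eps,1]$ with parameter $c$ and $\Psi'_\eps=x\in\R$, then
\begin{equation}\label{stable}
\E|\Psi'_1-\Psi_1(c)|=\E|x-\Psi_\eps(c)|\le|x|+2|c|\eps .
\end{equation}

\section{Convergence of the joint distribution}

We use the following classical fact (\cite[Ch.~5]{Fr}, \cite[Ch.~V]{IW}). Consider an It\^o equation for a process $\Phi$ in $\R^d$, with generator $\mathcal G_\tau$. Suppose that its coefficients on $[\eps,1]\times\R^d$, and a function $h$ on $\R^d$, are smooth and bounded together with all their derivatives. Then
\[
u(\tau,y)=\E[h(\Phi_1)\mid\Phi_\tau=y]
\]
has the same regularity and solves $\partial_\tau u+\mathcal G_\tau u=0$. This is proved by differentiating $\Phi$ in its initial point, and requires no ellipticity.

\begin{proposition}\label{joint}
For $n\in\Z$ and $\lambda_1,\dots,\lambda_m\in\R$,
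\[
\lim_{L\to\infty}\E\exp\Bigl(in\vp_L(0)+i\sum_{j=1}^m\lambda_j\Theta_L(c_j)\Bigr)
=\delta_{n0}\,\E\exp\Bigl(i\sum_{j=1}^m\lambda_j\Psi_1(c_j)\Bigr).
\]
\end{proposition}

\begin{proof}
The expectation on the left equals $e^{2in\kappa L}\,\E\,h(y(L))$, where
\[
h(y):=\exp\Bigl(iny_0+i\sum_{j=1}^m\lambda_j(y_j-y_0)\Bigr).
\]
Fix $\eps\in(0,1)$ and a real Brownian motion $B$ independent of $Z$. On $[\eps,1]$ consider
\begin{equation}\label{diffusion}
d\Phi^j_\tau=\Bigl(2c_j+\frac\gamma\tau\Bigr)d\tau
+\frac D{\sqrt\tau}\re\bigl[e^{i(\Phi_\tau^j-\Phi_\tau^0)}dZ_\tau\bigr]
+\frac\sigma{\sqrt\tau}\,dB_\tau,\qquad 0\le j\le m .
\end{equation}
We have $d\langle\Phi^j,\Phi^l\rangle=(D^2\cos(\Phi^j-\Phi^l)+\sigma^2)\,d\tau/\tau$. Hence the function $u$ associated with $h$ and \eqref{diffusion} satisfies $W_0u+\tau^{-1}\cA u=0$. For this $u$, the integrand in Proposition \ref{average} is $(a(r)^2-r^{-1})\cA u$. By (C), $\int_{\eps L}^L|a(r)^2-r^{-1}|\,dr\to0$. Therefore
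\begin{equation}\label{dual}
\E\,h(y(L))=\E\,u(\eps,y(\eps L))+o(1),\qquad L\to\infty .
\end{equation}

Start \eqref{diffusion} from a point $y$ at time $\eps$. Each difference $\Phi^j-\Phi^0$ solves \eqref{SDE} with $c=c_j$, so it is a function of $Z$ alone. Moreover
\[
\Phi^0_1=y_0+\gamma\log\frac1\eps+D\re\int_\eps^1\frac{dZ_\tau}{\sqrt\tau}+\sigma\int_\eps^1\frac{dB_\tau}{\sqrt\tau}.
\]
The last term is Gaussian with variance $\sigma^2\log(1/\eps)$ and is independent of $Z$. Integrating it out first, we obtain
\[
|u(\eps,y)|\le\eps^{n^2\sigma^2/2}\qquad\text{for all }y .
\]
With \eqref{dual}, and since $\eps$ is arbitrary, this settles the case $n\ne0$.

If $n=0$, then \eqref{stable} gives
\[
\bigl|u(\eps,y)-\E\,e^{i\sum_j\lambda_j\Psi_1(c_j)}\bigr|\le\sum_j|\lambda_j|\bigl(|y_j-y_0|+2|c_j|\eps\bigr).
\]
Put $y=y(\eps L)$ and take expectations. By \eqref{dual} and Corollary \ref{mean},
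\[
\limsup_{L\to\infty}\bigl|\E\,h(y(L))-\E\,e^{i\sum_j\lambda_j\Psi_1(c_j)}\bigr|\le4\eps\sum_j|\lambda_jc_j| .
\]
Now let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(2)}]
Apply L\'evy's continuity theorem on the product of the circle and $\R^m$. By Proposition \ref{joint}, the hypothesis of Lemma \ref{points} holds along every sequence $L\to\infty$, with $\Psi=\Psi_1$ and with $\phi$ uniform on $[0,2\pi)$ and independent of $\Psi_1$. The conclusion of that lemma is \eqref{Laplace}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{circular}]
As in \cite{KN}, we use the description of $\zeta_\beta$ due to Killip and Stoiciu \cite[Sections 1 and 4]{KS}. Its Laplace functional is the right side of \eqref{Laplace}, with $\Psi$ replaced by the solution of
\[
d\widetilde\Psi_t(x)=x\,dt+\frac2{\sqrt{\beta t}}\im\bigl[(e^{i\widetilde\Psi_t(x)}-1)\,d\widetilde Z_t\bigr],\qquad\widetilde\Psi_0(x)=0,
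\]
where $\widetilde Z$ is a complex Brownian motion. For $\widetilde Z=iZ$ and $\beta=4/D^2=8E_0/C(E_0)$, uniqueness gives $\Psi_t(c)=\widetilde\Psi_t(2c)$.
\end{proof}

\section{Proofs in the AC-case}

\subsection{The clock limit}

In this subsection we use only the upper bound $a(t)\le K(1+t)^{-\alpha}$, so we may suppose $\frac12<\alpha<1$. Put
\[
\rho(s):=(1+s)^{\frac12-\alpha},\qquad
\psi_t:=\vp_t(0)-2\kappa t,\qquad
G_t(c):=L^{\alpha-\frac12}\Bigl(\Theta_t(c)-\frac{2ct}L\Bigr).
\]
All estimates are uniform for large $L$, for $0\le s\le t\le L$, and for $c$ in a bounded set. Since $\dot\vp-2\kappa=O(a+1/L)$, Lemma \ref{parts} gives
\begin{equation}\label{ac}
\begin{split}
\int_s^tq\,e^{ik\vp}\,dr&=-\int_s^ta\,e^{ik\vp}\,dN^{g_k}+O(\rho(s)^2)\qquad(k=0,1),\\
\frac1L\int_s^te^{i\vp}\,dr&=O(L^{-\alpha}).
\end{split}
\end{equation}
Here we took $f=F$, $Y=ae^{ik(\vp-2\kappa r)}$ in the first line and $f=1$, $Y=L^{-1}e^{i(\vp-2\kappa r)}$ in the second. We also used that $a(s)$, $\int_s^\infty a^2$ and $L^{-\alpha}$ are all $O(\rho(s)^2)$.

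\begin{lemma}\label{apriori}
We have
\[
\|\psi_t-\psi_s\|_2\le K\rho(s),\qquad
\|G_t(c)\|_2+\|\partial_cG_t(c)\|_2\le K\bigl((t/L)^{\frac32-\alpha}+L^{-\frac12}\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{ODE} and \eqref{ac}, both $\psi_t-\psi_s$ and $R_{s,t}$ are, up to $O(\rho(s)^2)$, increments of continuous martingales with quadratic variation $O(\rho(s)^2)$. This gives the first bound. It also gives
\[
\|e^{R_{s,t}}-1\|_2\le\|R_{s,t}\|_4\,\|e^{|R_{s,t}|}\|_4\le K\rho(s).
\]
Insert this in \eqref{der} and use the second line of \eqref{ac}:
\[
\Bigl\|\partial_c\vp_t-\frac{2t}L\Bigr\|_2\le\frac KL\int_0^t\rho(s)\,ds+KL^{-\alpha}.
\]
This is the bound on $\partial_cG_t$. The bound on $G_t$ follows because $G_t(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clock}]
By Lemma \ref{apriori}, $\psi_t$ has an $L^2$ limit $\psi_\infty$, and $\Theta_L(c)\to2c$ in $L^2$. Under (A), Lemma \ref{points} applies with $\Psi(c)=2c$ and $\phi=2b+\psi_\infty$. Take $\omega_b=b+\psi_\infty/2$ modulo $\pi$.
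\end{proof}

\subsection{Fluctuation of the spacings}

\begin{lemma}\label{CLT}
Assume {\rm(B)}. Then $(\psi_L,G_L)\dto(\psi_\infty,G)$ in $\R\times C(\R)$, where $G$ is a centered Gaussian process independent of $\psi_\infty$, with
\[
\E[G(c)G(c')]=D^2\re\int_0^1\tau^{-2\alpha}(e^{2ic\tau}-1)(e^{-2ic'\tau}-1)\,d\tau .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{apriori}, $\E|G_L(c)-G_L(c')|^2\le K|c-c'|^2$ on bounded sets, so $(G_L)$ is tight. To find the finite-dimensional limits, fix finitely many real $\lambda_l,c_l$ and put
\begin{gather*}
w(\tau):=\sum_l\lambda_l(e^{2ic_l\tau}-1),\qquad A(r):=L^{\alpha-\frac12}a(r)\,w(r/L),\\
U_t:=-\frac1\kappa\re\int_0^tA\,e^{i\vp_r(0)}\,dN^{g_1}.
\end{gather*}
Since $|w(\tau)|\le K\tau$ and $\int_0^Lr|a'|\,dr\le\int_0^La\,dr$, both $\sup_{[0,L]}|A|$ and $\int_0^L|\dot A|\,dr$ are $O(L^{-1/2})$.

We first show that $\sum_l\lambda_lG_L(c_l)-U_L\to0$ in $L^2$. The $L^2$ norms of $G_{\eps L}(c_l)$ and $U_{\eps L}$ are $O(\eps^{1/2}+L^{-1/2})$. For fixed $\eps$, \eqref{ODE} and \eqref{ac} give
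\[
G_L(c)-G_{\eps L}(c)=-\frac{L^{\alpha-\frac12}}\kappa\re\int_{\eps L}^La\,e^{i\vp_r(0)}\bigl(e^{i\Theta_r(c)}-1\bigr)\,dN^{g_1}+o(1).
\]
By Lemma \ref{apriori} and the It\^o isometry, replacing $\Theta_r(c)$ with $2cr/L$ changes the right side by $o(1)$ in $L^2$. Letting $\eps\to0$ proves the claim.

Next, the quadratic variation
\[
\langle U\rangle_L=\frac1{2\kappa^2}\int_0^L\Bigl(|A|^2|\nabla g_1|^2+\re\bigl[A^2e^{2i\psi}\,e_2\,(\nabla g_1,\nabla g_1)\bigr]\Bigr)dr
\]
is bounded by a constant. Apply Lemma \ref{parts} with $k=0$, $Y=|A|^2$, and with $k=2$, $Y=A^2e^{2i\psi}$. In both cases $Y=O(1/L)$ and $\int_0^L|\dot Y|\,dr=O(L^{-\alpha})$, so the right side of \eqref{IBP} tends to $0$ in $L^2$. Hence $\langle U\rangle_L-D^2\int_0^L|A|^2dr\to0$. By (B) and dominated convergence,
\[
\langle U\rangle_L\to v:=D^2\int_0^1\tau^{-2\alpha}|w(\tau)|^2d\tau\qquad\text{in }L^2 .
\]
The martingale $\exp(iU+\frac12\langle U\rangle)$ is bounded, and $\langle U\rangle_T\le KT/L$. So, for fixed $T$ and $\nu\in\R$,
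\[
\E\bigl[e^{i\nu\psi_T}e^{iU_L+\frac12\langle U\rangle_L}\bigr]
=\E\bigl[e^{i\nu\psi_T}e^{iU_T+\frac12\langle U\rangle_T}\bigr]\to\E\,e^{i\nu\psi_T}.
\]
Since $\|\psi_L-\psi_T\|_2\le K\rho(T)$, letting $T\to\infty$ yields $\E\,e^{i\nu\psi_L+iU_L}\to e^{-v/2}\,\E\,e^{i\nu\psi_\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let $L=L_j$. By \eqref{Sturm}, $z_n:=L(\sqrt{E_{m_j+n}(L)}-\kappa)$ is the point where the increasing function
\[
\vp_L(c)-2\pi m_j=2(\kappa L-m_j\pi)+\psi_L+2c+L^{\frac12-\alpha}G_L(c)
\]
equals $2\pi n$. This function converges to $2b+\psi_\infty+2c$, locally uniformly in probability. Hence $z_n$ is well defined with probability tending to one, and $z_n\to z_n^*:=n\pi-b-\psi_\infty/2$ in probability. Subtracting the equations for $z_{n+1}$ and $z_n$ and using Lemma \ref{CLT}, we obtain
\[
\chi_j(n)=-\tfrac12\bigl(G_L(z_{n+1})-G_L(z_n)\bigr)\dto-\tfrac12\bigl(G(z^*_{n+1})-G(z^*_n)\bigr),
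\]
jointly in $n$. Given $\psi_\infty$, the limit is centered Gaussian with covariance
\[
\frac{D^2}4\re\int_0^1\tau^{-2\alpha}e^{2\pi i(n-n')\tau}\,|e^{2\pi i\tau}-1|^2\,d\tau .
\]
This does not depend on $\psi_\infty$, and it equals \eqref{cov}.
\end{proof}

\end{document}
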